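\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{^{\mathrm t}}
\newcommand{\ol}{\overline}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Hom}{Hom}
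\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Khovanov--Rozansky homology of strongly invertible links]{Khovanov--Rozansky homology of strongly invertible links and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq2$ we construct a spectral sequence from the mod 2 $\sln$ homology of a strongly invertible link to a homology theory of its quotient, defined by foams with free boundary. It exists for the unreduced, reduced and $U(N)$-equivariant theories. For the Khovanov homology of a knot, it is the spectral sequence of Lipshitz and Sarkar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A link $L\subset S^3$ is \emph{strongly invertible} if it is preserved by a half-turn about an unknotted \emph{axis} which meets each component of $L$ in two points. The quotient of $L$ is then a collection of arcs with their ends on the axis. Lipshitz and Sarkar \cite{LS} constructed a localization spectral sequence from the mod 2 Khovanov homology of a strongly invertible knot to a group built from the annular Khovanov homology of its quotient. Their theorem concerns knots and the unreduced, undeformed $\mathfrak{sl}_2$ theory. They mention links, a reduced version, and invariance as possible extensions. The goal of this paper is a localization theorem for Khovanov--Rozansky $\sln$ homology \cite{KR}, for every $N$, which includes these extensions and also holds for the equivariant theory.

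There are several related results. For periodic links, localization theorems were proved by Seidel-Smith \cite{SS} for symplectic Khovanov homology, by Stoffregen-Zhang \cite{SZ} and Borodzik-Politarczyk-Silvero \cite{BPS} for Khovanov homology, and recently by Alishahi-Hendricks-Mak \cite{AHM} for symplectic $\sln$ homology. Group actions on the $\sln$ complexes of periodic links are studied in \cite{BPY}. For strongly invertible knots, there are localization theorems in symplectic Khovanov homology \cite{HMR} and knot Floer homology \cite{Par}, and the action of the symmetry on the Khovanov and Bar-Natan complexes is studied in \cite{LW,San,BDMS,CY}. We know of no earlier localization theorem for strong inversions with $N>2$.

We use \emph{transvergent} diagrams $D$, in which the axis lies in the plane of the page, and we fix a basepoint where $L$ meets the axis. Write $\FF=\FF_2$. The equivariant $\sln$ complex $C(D)$ is a complex of free modules over
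\[
A=\FF[X_1,\dots,X_N]^{S_{N-1}},
\]
and the symmetry induces an involution $\sigma$ of it. For a graded $A$-algebra $B$, let $\KR_N(L;B)$ be the homology of $C(D)\otimes_AB$. Suitable choices of $B$ give the unreduced, reduced and equivariant theories, and Bar-Natan homology when $N=2$.

The left half $\ol D$ of $D$ is a diagram of the quotient. In Section~\ref{sec:quot} we associate to it a complex $Q_N(\ol D)$ of free graded $A$-modules, using a cube of resolutions of $\ol D$ and a version of the Robert-Wagner formula for foams with free boundary on a wall. For undeformed Khovanov homology this is Couture's complex \cite{Cou}, in the form found by Lobb-Watson \cite{LW}.

\begin{theorem}\label{thm:main}
Let $N\geq2$, let $D$ be a transvergent diagram of a based strongly invertible link $L$, and let $B$ be a graded $A$-algebra. There is a spectral sequence with the following properties.
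\begin{enumerate}[label=($\Theta$-\arabic*),leftmargin=*]
\item Its first page is $\KR_N(L;B)\otimes\FF[\theta^{-1},\theta]$, with $d_1=\theta(1+\sigma_*)$.
\item The differential $d_r$ preserves the quantum grading and raises the power of $\theta$ by $r$.
\item\label{it:limit} It converges to $H\bigl(Q_N(\ol D)\otimes_AB\bigr)\otimes\FF[\theta^{-1},\theta]$, compatibly with quantum gradings. In fact, there is an $A[\theta^{-1},\theta]$-linear homotopy equivalence, preserving the quantum grading,
\[
\bigl(C(D)\otimes\FF[\theta^{-1},\theta],\ d+\theta(1+\sigma)\bigr)\ \simeq\ Q_N(\ol D)\otimes\FF[\theta^{-1},\theta].
\]
\item\label{it:inv} From the first page on, it is invariant under involutive Reidemeister moves away from the basepoint.
\end{enumerate}
\end{theorem}

For the unreduced Khovanov homology of a knot, this recovers the spectral sequence of \cite{LS}, which is defined from a different kind of diagram; see Proposition~\ref{prop:intra}.

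\begin{corollary}
For unreduced or reduced $\sln$ homology, and every quantum grading $j$,
\[
\sum_i\dim\KR_N^{i,j}(L;B)\ \geq\ \sum_i\dim H^{i,j}\bigl(Q_N(\ol D)\otimes_AB\bigr).
\]
If $\KR_N^{*,j}(L;B)$ lies in one homological grading, then the two sides differ by exactly twice the rank of $1+\sigma_*$ on $\KR_N^{*,j}(L;B)$.
\end{corollary}
\begin{proof}
Compare the ranks of the first and last pages. The differential $d_r$ changes the homological grading by $1-r$, so in the second case only $d_1$ can be nonzero.
\end{proof}

The proof in \cite{LS} applies Smith theory to the Khovanov stable homotopy type. We use sheaves instead. We express the $\sln$ state spaces through monodromic tilting sheaves on a unitary group, using theorems of Taylor \cite{Tay} and Eberhardt-Eteve \cite{EE} that build on \cite{BBM,BR}. The strong inversion becomes transposition of matrices, and the quotient complex appears on the real points of a partial flag manifold. The localization step follows Treumann's Smith theory for sheaves \cite{Tre}. The realization of $\sln$ homology on partial flag manifolds is related to the category $\mathcal O$ constructions of \cite{Sus,MS}, and tilting sheaves for real groups are studied in \cite{IY}.

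Some natural questions remain. We do not compare $Q_N(\ol D)$ with the $\sln$ homology of the knots obtained by closing up the quotient arc along the axis, so we prove no rank inequality with those knots. We do not treat colored links. Also, as in \cite{LS}, inverting $\theta$ loses the homological grading.

Section~\ref{sec:conv} fixes conventions and Section~\ref{sec:quot} defines the quotient complex. The localization theorem is proved in Section~\ref{sec:loc}. Section~\ref{sec:inv} proves invariance and makes the comparison with \cite{LS}.

\section{Conventions for $\sln$ homology}\label{sec:conv}

We use the webs and foams of \cite{RW}, reduced mod 2. A \emph{coloring} assigns an $a$-element subset of $\{1,\dots,N\}$ to each edge or facet labeled $a$, so that the subsets combine by disjoint union at vertices and seams. For a coloring $c$ of a closed foam $F$, let $F_{ij}(c)$ be the closed surface formed by the facets containing exactly one of $i$ and $j$. Let $P(F,c)$ be the product of the decorations, each evaluated on the variables of its facet. The evaluation of $F$ is
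\begin{equation}\label{eq:RW}
\langle F\rangle=\sum_c\frac{P(F,c)}{\prod_{i<j}(X_i+X_j)^{\chi(F_{ij}(c))/2}}\ \in\ \Sym=\FF[X_1,\dots,X_N]^{S_N}.
\end{equation}
The state space $\cF(\Gamma)$ of a closed web is the $\Sym$-module spanned by foams with boundary $\Gamma$, modulo the kernel of the gluing pairing. It is free, and the pairing on it is perfect.

The complex $C(D)$ is the total complex of the cube of resolutions of $D$. Each crossing is replaced by its oriented smoothing or by a thick edge, and the edge maps are zips and unzips. The differential raises the homological grading by one and preserves the quantum grading. We let $X_N$ act by a dot at the basepoint, which makes $C(D)$ a complex of free $A$-modules. The algebras $B=A$, $A/\Sym_{>0}A$ and $\FF$ give the equivariant, unreduced and reduced theories.

A transvergent diagram is preserved by reflection in a vertical line, the axis, followed by exchanging over- and under-strands and reversing the orientation. We take the basepoint to be the highest point of $D$ on the axis, and assume that it is not a crossing. Every based strongly invertible link has such a diagram. The \emph{wall} is the plane in $\RR^2\times\RR$ lying over the axis. Let $\sigma$ reflect webs and foams in the wall and reverse their orientations. Formula~\eqref{eq:RW} is unchanged by this, so $\sigma$ defines an $A$-linear action of $G=\ZZ/2$ on $C(D)$.

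For a bounded complex $M$ of $G$-modules, write
\[
\Tate(M)=\bigl(M\otimes\FF[\theta^{-1},\theta],\ d+\theta(1+\sigma)\bigr),
\]
where $\theta$ has homological grading $1$ and quantum grading $0$. For a single module, write $\widehat H(M)=\ker(1+\sigma)/\operatorname{im}(1+\sigma)$.

We also need the description of $C(D)$ by categorical skew Howe duality. Let $\cU$ be the idempotent completion of the Khovanov-Lauda 2-category for $\mathfrak{gl}_r$ over $\FF$. We draw a weight as $r$ labeled horizontal strands, directed to the right, and the 1-morphisms $E_i$ and $F_i$ as rungs between them. Products are read from left to right. We use the following standard facts.

\begin{enumerate}[label=(L-\arabic*),leftmargin=*]
\item\label{L1} There are 2-functors from $\cU$ to foams \cite{QR,ETW} and to singular Soergel bimodules \cite{KL}. The first kills weights with an entry outside $[0,N]$, and the second kills weights with a negative entry. The endomorphisms of an identity 1-morphism are generated by bubbles. Both 2-functors send these to the complete symmetric functions in the difference of the alphabets on two adjacent strands. Left-right reflection $Y\mapsto Y\tr$ in $\cU$ corresponds to $\sigma$ on foams, and to exchanging the two module structures of a bimodule. (This is checked on generators, and there are no signs.)

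\item\label{L2} Cut $D$ open at the basepoint. Reversing all orientations if necessary, assume that the two ends point to the right. As in \cite{LQR,QR}, replace each leftward edge labeled $a$ by a rightward edge labeled $N-a$, and add edges labeled $N$. Doing this symmetrically turns the cube of $D$ into a cube of 1-morphisms from $\lambda=(N^n,1,0,\dots,0)$ to itself, for some $n\geq1$, of the form
\begin{equation}\label{eq:ladder}
Y_1\cdots Y_a\,(Z_1\boxtimes\cdots\boxtimes Z_b)\,Y_a\tr\cdots Y_1\tr.
\end{equation}
Each $Y_i$ is a 1-morphism or, at a crossing, a single arrow between two 1-morphisms. Each $Z_i$ is the identity of one strand or, at a crossing on the axis, a symmetric arrow between the identity and a symmetric square web, on two strands labeled $(1,1)$ or $(N-1,N-1)$. Passing to this \emph{ladder form} replaces sets of colors by their complements and adds facets carrying all colors. It does not change the surfaces $F_{ij}$, and it preserves the state spaces, the edge maps and $\sigma$.

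\item\label{L3} Work modulo weights with an entry outside $[0,N]$. Then every $E_i$ kills $\lambda$. By the commutation relations, every 1-morphism out of $\lambda$ is therefore a summand of a sum of words in the $F_i$. In particular, every 1-morphism $\lambda\to\lambda$ is a summand of a sum of shifts of $1_\lambda$. The algebra of foams from a word in the $F_i$ to itself is free over $A$. Its reduction modulo $A_{>0}$ is the corresponding idempotent truncation of a cyclotomic KLR algebra of type $A$ \cite{Rou,KK}; see also \cite{Tub}.
\end{enumerate}

\section{A complex for the quotient}\label{sec:quot}

A \emph{half-web} $\ol\Gamma$ or \emph{half-foam} $\ol F$ is the part to the left of the wall of a $\sigma$-invariant web $\Gamma$ or foam $F$ which is transverse to the wall. We call $\Gamma$ or $F$ its \emph{double}. A half-foam may be decorated in its interior, and such a decoration appears twice in the double. It may also be decorated on the wall, and such a decoration appears once. For a half-foam whose boundary lies entirely on the wall, set
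\begin{equation}\label{eq:half}
\langle\ol F\rangle=\sum_c\frac{P_{\mathrm{wall}}(\ol F,c)\,P_{\mathrm{int}}(\ol F,c)^2}{\prod_{i<j}(X_i+X_j)^{\chi(\ol F_{ij}(c))}}.
\end{equation}
Then $\langle\ol F\rangle=\langle F\rangle$. Indeed, the colorings of $F$ not fixed by $\sigma$ cancel in pairs in \eqref{eq:RW}. The fixed ones are the colorings of $\ol F$, and for them $\chi(F_{ij})=2\chi(\ol F_{ij})$.

Let $\cQ(\ol\Gamma)$ be the $\Sym$-module spanned by half-foams bounding $\ol\Gamma$, modulo the kernel of the pairing defined by \eqref{eq:half}. We give a half-foam the degree of its double. For example, a circle away from the wall has state space $\Sym[z]/\prod_i(z+X_i^2)$, where $z$ is an interior dot. An arc with both ends on the wall has state space $\Sym[x]/\prod_i(x+X_i)$, where $x$ is a dot on the wall and an interior dot acts by $x^2$.

The crossings of $\ol D$ are the $G$-orbits of crossings of $D$. At a crossing on the axis, both strands pass from one side to the other in the same direction, so both resolutions are transverse to the axis. Thus the $\sigma$-invariant resolutions of $D$ are the doubles of a cube of half-webs. The edges of this cube are zip and unzip half-foams. Define $Q_N(\ol D)$ by applying $\cQ$ to this cube and taking the total complex, with the quantum shifts that the doubles have in $C(D)$. A dot on the wall at the basepoint makes it a complex of $A$-modules.

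\begin{proposition}\label{prop:vertex}
Let $\Gamma$ be a $\sigma$-invariant resolution of $D$. Doubling induces an isomorphism $\cQ(\ol\Gamma)\cong\widehat H(\cF(\Gamma))$, and this module is free over $A$.
\end{proposition}

\begin{proof}
Let $Y$ be the left half of the ladder form of $\Gamma$. Bending along the axis identifies $\cF(\Gamma)$ with the algebra of foams from $Y$ to itself. It identifies $\sigma$ with the anti-involution $*$ that reverses time.

Suppose first that $Y$ is a word in the $F_i$. The cyclotomic KLR algebra has the Hu-Mathas basis \cite{HM}, consisting of elements $\psi_s^*\,y\,\psi_t$. Here $s$ and $t$ are standard tableaux of the same shape, $\psi_t$ is a product of crossings, and $y$ is a monomial in the dots on an idempotent, depending only on the shape. By \ref{L3} and Nakayama's lemma, those of these elements that begin and end at $Y$ form an $A$-basis of $\cF(\Gamma)$. The involution exchanges $s$ and $t$. The fixed element $\psi_s^*y\psi_s$ is the double of the half-foam $\psi_s$ with wall decoration $y$. So $\cF(\Gamma)$ is a permutation module, and $\widehat H(\cF(\Gamma))$ is spanned by doubles.

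In general, $Y$ is a summand of a sum of words. Then $\cF(\Gamma)$ is an equivariant retract of the endomorphism algebra of that sum, by a map $f\mapsto\phi f\phi^*$. The off-diagonal blocks of this algebra contribute nothing to $\widehat H$. If $\phi=\sum a_i\phi_i$ is a combination of foams and $f$ is invariant, then $\phi f\phi^*\equiv\sum a_i^2\phi_if\phi_i^*$ modulo the image of $1+\sigma$. So $\widehat H(\cF(\Gamma))$ is again spanned by doubles. It is graded projective, hence free.

On summands of permutation modules, $\widehat H$ commutes with duals. So the perfect pairing on $\cF(\Gamma)$ induces a perfect pairing on $\widehat H(\cF(\Gamma))$, which on doubles is \eqref{eq:half}. The surjection from the free module on half-foams to $\widehat H(\cF(\Gamma))$ therefore has the same kernel as the pairing.
\end{proof}

Let $M(D)$ be the total complex of the cube whose vertices are the modules $\cF(\Gamma)$ for the $\sigma$-invariant resolutions $\Gamma$, and whose edge maps are the doubled half-foams. By Proposition~\ref{prop:vertex}, applying $\widehat H$ to each term of $M(D)$ gives $Q_N(\ol D)$.

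\begin{lemma}\label{lem:fixed}
The complexes $\Tate(C(D))$ and $\Tate(M(D))$ are connected by $A[\theta^{-1},\theta]$-linear quasi-isomorphisms of complexes of free graded $A$-modules.
\end{lemma}

\begin{proof}
Let $C_v$ be the term of $C(D)$ at a vertex $v$, and let $v^+$ be the coordinatewise maximum of $v$ and $\sigma v$. The modules $C'_v=C_{v^+}$ form a cube with a $G$-action, and the edge maps give an equivariant map of cubes $C\to C'$. This is the identity at fixed vertices. The other vertices are permuted freely, so they contribute nothing to $\widehat H$. Filtering by $|v|$ shows that $\Tate(C)\to\Tate(C')$ is a quasi-isomorphism.

In the two directions given by a pair of crossings off the axis, $C'$ has the form
\[
C_{00}\xrightarrow{(f,f)}C_{11}\oplus C_{11}\xrightarrow{\ +\ }C_{11}.
\]
The diagonal includes $C_{00}\xrightarrow{f}C_{11}$ into this complex, with acyclic quotient. Doing so for all pairs gives an equivariant quasi-isomorphism $M(D)\to C'$.
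\end{proof}

\section{The localization theorem for strongly invertible links}\label{sec:loc}

The spectral sequence of Theorem~\ref{thm:main} comes from filtering $\Tate(C(D)\otimes_AB)$ by powers of $\theta$. To compute its limit, we filter $\Tate(M(D))$ by the cube grading instead. The first page of this second spectral sequence is $Q_N(\ol D)\otimes\FF[\theta^{-1},\theta]$, and we must rule out higher differentials. This is not a formality: the complex $\FF\to\FF[G]\to\FF$ is acyclic, but applying $\widehat H$ to its terms gives a complex which is not.

\subsection*{Tilting sheaves}
By a sheaf we mean a bounded complex of sheaves of $\FF$-vector spaces, possibly with infinite-dimensional stalks. Functors are derived, and diagrams are taken in the derived $\infty$-category.

Let $\sK=U(m)$, with diagonal torus $\sT$ and Bruhat cells $\sK_w\cong\sT\times\mathbb C^{\ell(w)}$ for $w\in S_m$. Let $*$ denote $!$-convolution of sheaves on $\sK$. On each cell, take the local system associated to the regular representation of the fundamental group, shifted by $[m+\ell(w)]$. Let $\Delta_w$ and $\nabla_w$ be its $!$- and $*$-extensions. The object $e=\Delta_1=\exp_!\FF[m]$ is the unit of the monoidal category $\mathcal H$ generated by these sheaves. By the Iwasawa decomposition, $\mathcal H$ is the universal monodromic Hecke category of $GL_m(\mathbb C)$. Left and right monodromy make it bilinear over $R=\FF[y_1^{\pm1},\dots,y_m^{\pm1}]$. We put $x_i=y_i-1$.

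\begin{theorem}[{\cite{Tay}; see also \cite{EE}}]\label{thm:Tay}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each $\nabla_w$ is invertible, and $\nabla_v*\nabla_w\cong\nabla_{vw}$ when lengths add.
\item For each simple reflection $s$ there is a unique object $\Xi_s$ fitting into triangles $\Delta_s\to\Xi_s\to e$ and $e\to\Xi_s\to\nabla_s$. The second triangle is classified by a generator of the cyclic $R$-module $\Ext^1(\nabla_s,e)$. Also, $\nabla_s*\Xi_s\cong\Xi_s$.
\item Let $\cT$ be the category of finite direct sums of convolutions of the $\Xi_s$. Then $\Hom(U,U'[j])=0$ for $U,U'\in\cT$ and $j\neq0$.
\item Restrict a sheaf to the lower unipotent subgroup of $GL_m(\mathbb C)$, and take the vanishing cycles at the identity of a generic additive character. Up to a shift, this defines a fully faithful monoidal functor $\VV$ from $\cT$ to $R$-bimodules, with $\VV(\Xi_s)=R\otimes_{R^s}R$.
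\end{enumerate}
\end{theorem}

So $\VV$ identifies the idempotent completion of $\cT$ with the category of Soergel bimodules in the variables $x_i$, with the $1+x_i$ inverted. In particular, every object of $\cT$ has a dual in $\cT$. Let $\Lambda=R^{S_m}$. \emph{Localization} will mean localization at the maximal ideal of $\Lambda$ lying under $(x_1,\dots,x_m)$.

Let $G$ act on $\sK$ by transposition, and write $U\mapsto U\tr$ for its action on sheaves. It reverses convolution and preserves $\cT$. Transposition is the restriction of the anti-involution $g\mapsto\bar g^{-1}$ of $GL_m(\mathbb C)$, which preserves both unipotent subgroups. Take the character in (d) to be $\sqrt{-1}$ times the sum of the subdiagonal entries. Its real part is then invariant. Vanishing cycles are the sections supported where this real part is nonnegative. Hence $\VV$ is $G$-equivariant, where $G$ acts on bimodules by exchanging the two module structures. We need this equivariance to be compatible with products.

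\begin{lemma}\label{lem:flip}
Let $m=m_1+\dots+m_b$, and let $\Omega_i$ be $G$-equivariant objects of the categories $\cT$ for the groups $U(m_i)$. View $\Omega=\Omega_1\boxtimes\cdots\boxtimes\Omega_b$ as a sheaf on $\sK$. After localization, there are $G$-equivariant isomorphisms
\[
\VV(U*\Omega*U\tr)\cong\VV U\otimes_R(\VV\Omega_1\boxtimes\cdots\boxtimes\VV\Omega_b)\otimes_R(\VV U)\tr,
\]
natural in $U\in\cT$ and in the $\Omega_i$.
\end{lemma}

\begin{proof}
Replace $U\tr$ by $(U')\tr$ for an independent variable $U'$, and forget the equivariant structures of the $\Omega_i$. The definition of $\VV$ is compatible with restriction to a block, and $\VV$ is monoidal, so the two sides are isomorphic functors of $(U,\Omega_1,\dots,\Omega_b,U')$. Each carries an involution which exchanges $U$ with $U'$ and transposes the $\Omega_i$. The two involutions differ by a natural automorphism $u$.

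Let $\cE=R\otimes_\Lambda R$, and let $\Lambda'\subset R$ be the ring of polynomials symmetric in each block. The bimodule $\cE$ is a Soergel bimodule, and every Soergel bimodule is a quotient of a sum of copies of it. The same holds in each block. Evaluating on these generators shows that the ring of natural endomorphisms of our functor is $\cZ=\cE\otimes_{\Lambda'}\cE$, with $\sigma$ exchanging the two factors. So $u\in\cZ$ and $u\,\sigma(u)=1$. It suffices to find a unit $c$ of the localization with $c=u\,\sigma(c)$, since multiplication by $c$ then intertwines the involutions.

The ring $\cE$ is reduced, free over $\Lambda'$, and generically \'etale over $\Lambda'$. If $\{b_i\}$ is a basis of $\cE$ over $\Lambda'$, then $\{b_i\otimes b_i\}$ is a basis of $\widehat H(\cZ)$, and the elements $b_i^2$ are linearly independent. Hence an invariant element in the kernel of the multiplication map $\cZ\to\cE$ has the form $t+\sigma t$. The image of $u$ in $\cE$ has square $1$, so it equals $1$.

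Expand $u=1+z+\cdots$ in the variables $x_i$, with $z$ the lowest homogeneous term of positive degree. Then $z$ is invariant and maps to zero in $\cE$. So $z=t+\sigma t$, with $t$ homogeneous of the same degree. Replacing $u$ by $u\,\sigma(1+t)/(1+t)$ raises the degree of $z$. Iterating produces a unit $c$ in the completion of $\cZ$. The equation $c=u\,\sigma(c)$ is $\Lambda$-linear and completion is flat, so it also has a solution with nonzero constant term in the localization.
\end{proof}

\subsection*{Smith equivalences}
The generator $\theta\in H^1(BG;\FF)$ acts on every $G$-equivariant sheaf. Call an equivariant sheaf \emph{negligible} if some power of $\theta$ vanishes on it. A \emph{Smith equivalence} is a morphism with negligible cone. The morphism $\theta$ is a Smith equivalence, and sheaves on a finite-dimensional manifold with free $G$-action are negligible. Negligible objects are closed under cones, and are preserved by external products, equivariant pushforwards and $\RHom$ from a fixed equivariant sheaf. Over a point, a Smith equivalence induces a quasi-isomorphism of Tate complexes.

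Let $\delta\colon\sK\to\sK\times\sK$ be the diagonal, and let $\kappa(g)=gg\tr$. The image of $\kappa$ is the fixed set of transposition.

\begin{lemma}\label{lem:square}
For each $U\in\cT$ there are $d\geq0$ and Smith equivalences
\[
U\boxtimes U\to\delta_!U[d],\qquad U*U\tr\to\kappa_!U[d],
\]
where $G$ acts trivially on the targets. Also, if $SU(2)_s\subset\sK$ is the subgroup associated to $s$, then pushforward to $SU(2)_s\backslash\sK$ kills $\Xi_s*U'$ for every sheaf $U'$.
\end{lemma}

\begin{proof}
Write points of $SU(2)$ as unit vectors $(a,b)\in\mathbb C^2$, so that the torus is $\{b=0\}$. Let $\widetilde Y=\{(a,\varphi)\in\mathbb C\times\RR:|a|\leq1\}$, and let $Y$ be the complement in $\widetilde Y$ of the helix $\{a=e^{i\varphi}\}$. Map both to $SU(2)$ by
\[
p(a,\varphi)=\bigl(a,\sqrt{1-|a|^2}\,e^{i\varphi}\bigr).
\]
The interior of $Y$ is the universal cover of the open cell. The boundary of $Y$ is the product of an open interval and the universal cover of the torus. After convolving with $e$, this gives a triangle $\Delta_s\to p_!\FF_Y[2]*e\to e$.

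The space $\widetilde Y$ is the universal cover of the real blow-up of $SU(2)$ along the torus, so $p_!\FF_{\widetilde Y}[2]*e=\nabla_s$. The helix is the universal cover of the torus. This gives a triangle $e\to p_!\FF_Y[2]*e\to\nabla_s$. By Theorem~\ref{thm:Tay}(b), $\Xi_s\cong p_!\FF_Y[2]*e$. The inclusion of the helix in $\widetilde Y$ is a proper homotopy equivalence, so $H_c^*(Y)=0$. This proves the last statement.

It also follows that every $U\in\cT$ has the form $p_!\FF_Y[d]$ for some map $p\colon Y\to\sK$ from a manifold with corners. Indeed, convolutions correspond to products, and direct sums correspond to disjoint unions after multiplying by copies of $\RR$ to equalize the shifts. Restriction to the diagonal of $Y\times Y$ gives a map $U\boxtimes U\to\delta_!U[d]$. Its fiber is pushed forward from the complement of the diagonal, where $G$ acts freely. Pushing forward along $(g,g')\mapsto g(g')\tr$ gives the second map.
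\end{proof}

\begin{lemma}\label{lem:arrow}
Let $f\colon M_0\to M_1$ be a morphism of equivariant sheaves, and let $a_i\colon M_i\to Q_i[d_i]$ be Smith equivalences with $d_i\geq0$. Suppose that the $Q_i$ are supported on the fixed set, that $G$ acts trivially on them, and that nonequivariantly $\Hom(Q_0,Q_1[j])=0$ for $j\neq0$. Then $f$ is connected to an arrow $f'\colon Q_0\to Q_1$ by morphisms of arrows whose components are Smith equivalences.
\end{lemma}

\begin{proof}
The fiber of $a_0$ is negligible. So for large $k$ we have $\theta^ka_1f=ga_0$ for some equivariant morphism $g\colon Q_0[d_0]\to Q_1[d_1+k]$. Since the actions are trivial, the group of such morphisms is
\[
\bigoplus_{j\geq0}\Hom\bigl(Q_0,Q_1[k+d_1-d_0-j]\bigr)\,\theta^j.
\]
By hypothesis only one summand is nonzero, so $g=\theta^{k+d_1-d_0}f'$ for some $f'\colon Q_0\to Q_1$. The required morphisms are $(a_0,\theta^ka_1)\colon f\to g$ and $(\theta^{d_0},\theta^{d_1+k})\colon f'\to g$.
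\end{proof}

\subsection*{From sheaves to state spaces}
Let $\mu=(\mu_1\leq\dots\leq\mu_m)$ be a sequence whose set of values is $\{1,\dots,N\}$. Let $S_\mu\subset S_m$ be its stabilizer and $\sK_\mu\subset\sK$ the corresponding block diagonal subgroup. Let $\cP$ be the $!$-pushforward to $\sK$ of the sheaf $\FF[N]$ on the universal cover of $\sK_\mu$. The deck group is $\ZZ^N$, and we identify its group ring with $\FF[(1+X_1)^{\pm1},\dots,(1+X_N)^{\pm1}]$. Transposition lifts to the universal cover and commutes with the deck group. So
\[
\SSS=\RHom(\cP,-)
\]
is a $G$-equivariant functor from sheaves on $\sK$ to complexes of $\FF[\ZZ^N]$-modules. Using $\VV$, we also apply $\SSS$ to Soergel bimodules.

\begin{lemma}\label{lem:conc}
Let $U,U'\in\cT$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The complex $\SSS(U)$ is a free module in degree $0$, on which the left action of $x_i$ is $X_{\mu_i}$. For the bimodule of a web with all boundary labels $1$, the rank of $\SSS$ is the number of colorings which equal $\mu$ at both ends.
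\item The complex $\SSS(\kappa_!U)$ is concentrated in degree $0$, and $G$ acts trivially on it.
\item We have $\Hom(\kappa_!U,\kappa_!U'[j])=0$ for $j\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w$ \emph{minimal} if it is the shortest element of $S_\mu w$. We first claim that $U$ is an iterated extension of objects $\nabla_w$ with $w$ minimal and objects $\Xi_t*U''$ with $t\in S_\mu$ simple. By induction it suffices to check this for $\nabla_w*\Xi_s$, with $w$ minimal. If $ws$ is also minimal, then $\nabla_w*\Xi_s$ is an extension of $\nabla_w$ and $\nabla_{ws}$, by Theorem~\ref{thm:Tay}(a,b). Otherwise $ws=tw>w$ for a simple reflection $t\in S_\mu$. Conjugation by $\nabla_w$ then takes $\nabla_s$ to $\nabla_t$, so by Theorem~\ref{thm:Tay}(b) it takes $\Xi_s$ to $\Xi_t$. Thus $\nabla_w*\Xi_s\cong\Xi_t*\nabla_w$, which proves the claim.

Since $\kappa$ is proper, $\SSS(\kappa_!U)=\RHom(\kappa^*\cP,U)$. The sheaves $\cP$ and $\kappa^*\cP$ are shifted local systems on the closed sets $\sK_\mu$ and $\kappa^{-1}(\sK_\mu)=\sK_\mu\cdot O(m)$. For simple $t\in S_\mu$, both sets are preserved by left multiplication by the simply connected group $SU(2)_t$. So both sheaves are pulled back from $SU(2)_t\backslash\sK$. By Lemma~\ref{lem:square}, both $\SSS$ and $\SSS\circ\kappa_!$ kill $\Xi_t*U''$.

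Now let $w$ be minimal. The set $\sK_\mu$ meets $\sK_w$ only if $w=1$, and then it contains $\sK_1=\sT$. The set $\sK_\mu\cdot O(m)$ is the preimage of the real points of the partial flag manifold $\sK_\mu\backslash\sK$. So it meets $\sK_w$ in a submanifold $\sT\times\RR^{\ell(w)}$, of codimension $\ell(w)$. This codimension cancels the shift by $\ell(w)$ in $\nabla_w$. Hence, whenever the intersection is nonempty, adjunction identifies $\SSS(\nabla_w)$ or $\SSS(\kappa_!\nabla_w)$ with
\[
\RHom_R\bigl(\FF[\ZZ^N],R\bigr)[m-N].
\]
Here $R=\FF[\ZZ^m]$ acts through the surjection $\ZZ^m\to\ZZ^N$ given by $\mu$ in the first case, and through twice this map in the second. In both cases the kernel has rank $m-N$ and the cokernel is finite, so the complex is concentrated in degree $0$. In the first case it is free of rank one. This proves the statements about degrees and freeness.

The left monodromy commutes with all morphisms and acts on $\cP$ by deck transformations, which gives the action of $x_i$. Over a fixed point, $G$ acts on the stalk of $\cP$ by a deck transformation of order at most two, hence trivially. This completes (b).

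For the rank, note that the Grothendieck group of $\mathcal H$ is $\ZZ[S_m]$, with basis the $\nabla_w$ and with $[\Xi_s]=1+s$. By the above, the Euler characteristic of $\SSS$ sends $w$ to its sign if $w\in S_\mu$, and to zero otherwise. The class of a bimodule is read off from its decomposition over the fraction field. For a web, it is the sum of the permutations obtained by routing $m$ paths through the web, with $a$ paths along each edge labeled $a$. Color the paths by $\mu$. Only routings which also end with the colors $\mu$ contribute. If two paths of one color share an edge, switch them after the first such edge. This is a sign-reversing involution. The remaining routings are the colorings. In these, paths of the same color are disjoint, so the permutation is trivial. This completes (a).

For (c), let $\sK$ act on the fixed set by $g\cdot h=ghg\tr$, and let $\star$ be the resulting convolution action. Then $\kappa_!(U*U')=U\star\kappa_!U'$. If $U^\vee\in\cT$ is dual to $U$, it follows that
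\[
\RHom(\kappa_!U,\kappa_!U')\cong\RHom\bigl(\kappa_!e,\kappa_!(U^\vee*U')\bigr).
\]
Now $\kappa_!e\cong e$, and $e$ is the sheaf $\cP$ for the sequence $(1,2,\dots,m)$. So (c) follows from (b) for that sequence.
\end{proof}

From now on let $\lambda$ and $n$ be as in \ref{L2}, and set
\[
m=nN+1,\qquad \mu=\bigl(1^n,2^n,\dots,(N-1)^n,N^{n+1}\bigr).
\]
Let $A'$ be the localization of $\FF[X_1,\dots,X_N]$ at the origin. It is flat over $A$, and a graded $A$-module vanishes if its tensor product with $A'$ does.

There is a web $P$ from $m$ strands labeled $1$ to $\lambda$ which has exactly one coloring extending $\mu$. To build it, suppose inductively that we have $n$ strands colored $\{1,\dots,i-1\}$, followed by $n$ thin strands colored $i$. Merge the first thin strand into its neighbor. Then use rungs labeled $1$ to pass the extra unit along to the first strand which was labeled $i-1$. Each rung is forced to carry the color $i$. Repeat with the other thin strands, and then increase $i$. The last of the $m$ strands is never touched. We use the same notation for a web and for its bimodule.

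\begin{lemma}\label{lem:foam}
For 1-morphisms $\Gamma\colon\lambda\to\lambda$ of $\cU$, there are natural, $G$-equivariant isomorphisms
\[
\cF(\Gamma)\otimes_AA'\ \cong\ \SSS(P\,\Gamma P\tr)\otimes_{\FF[\ZZ^N]}A'.
\]
\end{lemma}

\begin{proof}
Both sides are additive, equivariant functors of $\Gamma$. By Lemma~\ref{lem:conc}(a), the right side vanishes if $\Gamma$ has a label greater than $N$, and it is free of rank one for $\Gamma=1_\lambda$. The left side has the same two properties.

We claim that $\End(1_\lambda)$ acts on the two rank one modules by the same character. By \ref{L1}, it suffices to show that on the right side the strand labeled $1$ has alphabet $\{X_N\}$, and each strand labeled $N$ has alphabet $\{X_1,\dots,X_N\}$. The first holds because this strand is the last boundary strand. A bubble of positive degree between two strands labeled $N$ factors through the label $N+1$, so it acts by zero. Hence all strands labeled $N$ have the same elementary symmetric functions. Let $h(t)\in A'[t]$ be the monic polynomial with these coefficients. Symmetric functions of all $m$ variables act in the same way on every slice of a web, so
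\[
h(t)^n(t+X_N)=\prod_{i=1}^m(t+X_{\mu_i}).
\]
Thus $h(t)=\prod_{i=1}^N(t+X_i)$, which proves the claim.

Now work modulo 1-morphisms with a label outside $[0,N]$, and forget gradings. Choosing generators of the rank one modules gives natural maps from $\Hom(1_\lambda,\Gamma)\otimes_{\End(1_\lambda)}A'$ to both sides. These are isomorphisms for $\Gamma=1_\lambda$, hence for all $\Gamma$ by \ref{L3}. They are equivariant, because a linear involution of a rank one $A'$-module is the identity.
\end{proof}

We can now rule out the higher differentials.

\begin{proposition}\label{prop:collapse}
Let $Q$ be a bounded complex of finitely generated free graded $A$-modules, with trivial $G$-action. Filter $\Tate(\Hom_A(Q,M(D)))$ by the homological grading of $\Hom_A(Q,M(D))$. In the resulting spectral sequence, $d_r=0$ for all $r\geq2$.
\end{proposition}

\begin{proof}
The differentials are homogeneous, so we may tensor with $A'$. By Lemma~\ref{lem:foam}, $M(D)\otimes_AA'$ is obtained by applying $\SSS$ to the cube of bimodules
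\[
P\,Y_1\cdots Y_a\,(Z_1\boxtimes\cdots\boxtimes Z_b)\,Y_a\tr\cdots Y_1\tr P\tr,
\]
in which $Y_i$ and $Y_i\tr$ are always resolved in the same way. Put $Y_0=P$. The conclusion passes to equivariant retracts, so we are free to enlarge this cube.

The products above are taken over rings $R^J$ of partially symmetric polynomials, and $R^J$ is a retract of the $R^J$-module $R$. So we may replace each $\otimes_{R^J}$ by $\otimes_{R^J}R\otimes_{R^J}$, using mirror image retractions on the two sides. Every factor is now a Soergel bimodule or an arrow between two of them. Note that if the source and target of an arrow $f$ are retracts of larger objects, then $f$ is a retract of the induced arrow between those objects. So we may replace $Y_i$ by an object or arrow $U_i$ of $\cT$.

Each term of $Z_j$ is now of the form $Y\otimes_{R^J}Y\tr$, in its block of variables. This is an equivariant retract of $(Y\otimes_{R^J}R)\otimes_R(Y\otimes_{R^J}R)\tr$, and hence of $\VV W\otimes_R(\VV W)\tr$ for some $W$ in the category $\cT$ of the block. By Lemma~\ref{lem:flip} with $\Omega=e$, the latter is $\VV(W*W\tr)$ after localization. We can clear denominators in an arrow, since they become units in $A'$. So we may replace $Z_j$ by an equivariant sheaf $\Omega_j=W*W\tr$, or by an equivariant arrow $\Omega_j$ between two such sheaves. (There are no negative Ext groups in $\cT$, so a $G$-invariant morphism is a morphism of equivariant sheaves.)

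By Lemma~\ref{lem:flip} again, it now suffices to prove the proposition with $M(D)$ replaced by $\SSS(\mathcal M)$, where
\[
\mathcal M=U_0*\cdots*U_a*(\Omega_1\boxtimes\cdots\boxtimes\Omega_b)*U_a\tr*\cdots*U_0\tr.
\]
This cube is the pushforward of the external product of the $U_i\boxtimes U_i$ and the $\Omega_j$ along the equivariant map
\[
\bigl((g_i,g_i')_i,\ h\bigr)\longmapsto(g_0\cdots g_a)\,h\,(g'_0\cdots g'_a)\tr.
\]
Each factor of this external product is a single object or a single arrow. We apply Lemma~\ref{lem:square} to the objects, and Lemmas~\ref{lem:square} and~\ref{lem:arrow} to the arrows. The vanishing hypothesis of Lemma~\ref{lem:arrow} is Theorem~\ref{thm:Tay}(c) for $U_i\boxtimes U_i$, and Lemma~\ref{lem:conc}(c) for $\Omega_j$. This connects each factor, by Smith equivalences, to one whose terms have the form $\delta_!U$ or $\kappa_!W$.

Take the external product of these zigzags and push it forward. We obtain a zigzag of maps of cubes, each a Smith equivalence at every vertex, from $\mathcal M$ to a cube $\mathcal M'$. Since $g\,\kappa(w)\,g\tr=\kappa(gw)$, every vertex of $\mathcal M'$ has the form $\kappa_!U$ with $U\in\cT$.

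Apply $\SSS$ to the zigzag. By Lemma~\ref{lem:conc}(a,b), the vertices of both $\SSS(\mathcal M)$ and $\SSS(\mathcal M')$ are concentrated in degree $0$. So these cubes are equivalent to the cubes of their homology modules. Moreover, $G$ acts trivially on the modules of $\SSS(\mathcal M')$. Tensor with $A'$, form total complexes, and apply $\Tate(\Hom_A(Q,-))$. The zigzag becomes a zigzag of filtered maps which are isomorphisms on first pages. At its far end $1+\sigma=0$, so there the only differential is $d_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Filter $\Tate(C(D)\otimes_AB)$ by powers of $\theta$. The spectral sequence converges because $C(D)$ is bounded, and the first two properties are immediate. Property~\ref{it:inv} follows from Proposition~\ref{prop:inv} below.

For \ref{it:limit}, apply Proposition~\ref{prop:collapse} with $Q=Q_N(\ol D)$. By Proposition~\ref{prop:vertex}, the first page is $\Hom_A(Q,Q)\otimes\FF[\theta^{-1},\theta]$. The identity of $Q$ is a $d_1$-cycle, so it survives. A homogeneous cycle representing it is a filtered chain map
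\[
Q\otimes\FF[\theta^{-1},\theta]\longrightarrow\Tate(M(D))
\]
which induces the identity on first pages. It is therefore a quasi-isomorphism.

The cones of this map and of the maps in Lemma~\ref{lem:fixed} are acyclic $\theta$-periodic complexes of free $A$-modules. Since $A$ has finite global dimension, their modules of cycles are projective, so they are contractible over $A[\theta^{-1},\theta]$. This gives the homotopy equivalence in \ref{it:limit}. Tensoring it with $B$ identifies the limit of the spectral sequence.
\end{proof}

\section{Invariance and intravergent diagrams}\label{sec:inv}

The local involutive Reidemeister moves are listed in \cite{LW,BDMS2}. Each is either a mirror pair of ordinary moves off the axis, or a move in a symmetric disk on the axis. A move of the second kind replaces a trivial tangle by an isotopic one. The next proof adapts Bar-Natan's argument for simple tangles \cite{BN}.

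\begin{proposition}\label{prop:inv}
If $D$ and $D'$ differ by an involutive Reidemeister move away from the basepoint, then $C(D)$ and $C(D')$ are connected by $G$-equivariant quasi-isomorphisms of bounded complexes of free graded $A$-modules.
\end{proposition}

\begin{proof}
For a move off the axis, use the usual homotopy equivalence on one side and its mirror image on the other.

For a move on the axis, let $T$ and $T'$ be the two tangles. Let $E$ be the part in quantum grading $0$ of the complex $\Hom(C(T),C(T'))$ of foams. It is a bounded complex of $\FF[G]$-modules. A trivial tangle is obtained from a crossingless one by adding crossings at the boundary, and this operation is invertible up to homotopy. So the homology of $E$ is that of the degree $0$ endomorphisms of a crossingless tangle. It is one-dimensional, lies in homological grading $0$, and is generated by the Reidemeister equivalence.

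The truncation $\tau_{\leq0}E$ thus maps by equivariant quasi-isomorphisms to both $E$ and $\FF$. These give equivariant maps
\[
C(D)\longleftarrow\tau_{\leq0}E\otimes_\FF C(D)\longrightarrow C(D').
\]
The first is a quasi-isomorphism. So is the second, because on a cycle generating $H^0(E)$ it restricts to the Reidemeister equivalence.
\end{proof}

Lipshitz and Sarkar use \emph{intravergent} diagrams, in which the axis is perpendicular to the page and passes through one crossing. Chen and Yang \cite{CY} showed that the two kinds of diagram induce the same involution on mod 2 Khovanov homology. To compare spectral sequences, we need a statement at the chain level.

\begin{proposition}\label{prop:intra}
Let $D'$ be an intravergent diagram of a strongly invertible knot $K$. Then $K$ has a transvergent diagram $D$ such that the mod 2 Khovanov complexes of $D$ and $D'$ are isomorphic in the derived category of graded $\FF[G]$-modules. So, up to the duality between homological and cohomological conventions, the spectral sequence of \cite{LS} is the unreduced $N=2$ case of Theorem~\ref{thm:main}.
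\end{proposition}

\begin{proof}
Place $D'$ in the $xy$-plane, so that the symmetry is the half-turn about the $z$-axis. Arrange that in the slab $|x|\leq1$ it consists of horizontal strands, with the middle two crossing at the origin. Choose a function $\varphi$ with $\varphi(-x)=\pi-\varphi(x)$, equal to $0$ for $x\leq-1$ and to $\pi/2$ near $x=0$. Let $h$ rotate each plane $\{x\}\times\RR^2$ about the $x$-axis through the angle $\varphi(x)$. Then $h$ conjugates the symmetry to the half-turn about the $y$-axis. After a symmetric perturbation in the slab, $h(K)$ projects to a transvergent diagram $D$. We can put all its crossings on the axis below the basepoint.

In $D$, the ball around the central crossing is seen from the side, and it contains two parallel horizontal strands. Let $D_0$ and $D_1$ be the diagrams obtained in the same way from the two resolutions of the central crossing. One of them has a crossing on the axis inside this ball. The two resolutions of that crossing are $D$ and the other diagram. The associated short exact sequence is equivariant. It shows that $C(D)$ is equivariantly quasi-isomorphic, up to shift, to the cone of an inclusion or projection $C(D_0)\to C(D_1)$. Up to homotopy, this is the map of the saddle cobordism.

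Now resolve the crossings outside the slab. This expresses the cone as the total complex of a strictly commuting cube of complexes with $G$-action, indexed by the complete resolutions of $D'$. Each vertex is the Khovanov complex of an unlink, namely the image under $h$ of the corresponding resolution of $D'$. Its homology lies in a single homological grading. It is a cyclic module over the dots on the components, with a unique generator in its extreme quantum grading. So it is canonically identified with the corresponding vertex group of $D'$, and this identification commutes with $\sigma$.

By the functoriality of Khovanov homology \cite{BN}, the edges of the cube induce the usual merge and split maps. These are nonzero, so all vertices have their homology in the same grading. Truncating shows that the cube is equivariantly quasi-isomorphic to the cube of its homology groups, which is the Khovanov cube of $D'$. The overall grading shifts agree, since both complexes compute the Khovanov homology of $K$.
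\end{proof}

\end{document}
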